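# Neutral-Current Universality from Self-Calibrated Tau Polarimetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The τ polarization at the Z peak tests the universality of the leptonic neutral couplings, but its extraction relies on models of the τ decay and of the detector. We show that these models can be dispensed with. If the two hemispheres respond independently and symmetrically in charge, the electron coupling asymmetry is fixed by an eigenvalue of matrices built from event counts alone. The result holds for arbitrary decay dynamics, efficiencies and channel migrations, and for a wide class of backgrounds. The statistical error grows by about 5%. Keeping single-tag events, the τ coupling asymmetry is determined too. We also estimate the two-hemisphere effects that do not cancel.

## 1. INTRODUCTION

The τ reveals its spin through its decay products. At the Z peak, the angular dependence of its polarization measures

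$$
\mathcal P_l=\frac{-2v_la_l}{v_l^2+a_l^2} \tag{1}
$$

separately for $l=e$ and $l=\tau$. This tests lepton universality and determines the electroweak mixing angle.

Pich's 1996 overview [1] pointed out a limitation of this test. The observed spectra depend on the product of the polarization and a decay parameter ξ, so the Standard Model decay is usually assumed. Using the correlation between the two decays [2], ALEPH and L3 left ξ free and obtained $\mathcal P_\tau=-0.139\pm0.040$ and $-0.154\pm0.022$ [3]. Those fits still need a parametrized decay amplitude and a simulated detector. The final LEP values, $\mathcal P_e=-0.1498\pm0.0049$ and $\mathcal P_\tau=-0.1439\pm0.0043$ [4], come from fits of simulated helicity templates [5,6].

This dependence will be limiting at FCC-ee, where about $1.7\times10^{11}$ τ pairs are expected [7]. The current projection for $\mathcal P_e$ has a statistical error of $0.7\times10^{-5}$ and a systematic error of $2\times10^{-5}$. The latter is attributed to τ decay physics [8] and, in an earlier assessment, to non-τ backgrounds [9].

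We show that both sources can be cancelled exactly, under stated conditions. The improvement is in the method: no data are analysed, and the present world averages are unchanged.

The mathematical tools have precedents. Two conditionally independent tests applied to two populations calibrate each other [10], and such latent-class problems can be solved by diagonalization [11,12]. Estimators whose bias is a product of two modelling errors are also known in statistics [13]. At LEP, hemisphere correlations were used to calibrate $b$ tags and jet charges [4]. What is new here, to our knowledge, is the observation that forward and backward τ pairs supply the two populations, together with its consequences for the electroweak couplings.

Section 2 sets up the counting experiment. The exact relations are derived in section 3. Section 4 deals with statistical and residual systematic errors, and section 5 summarizes.

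## 2. TAU PAIRS AT THE Z PEAK

### 2.1. Production

We work at lowest order and neglect the lepton masses; corrections are discussed in section 4.3. Let $\lambda=\pm$ and $h=\pm$ denote the $e^-$ and $\tau^-$ helicities. The $\tau^+$ then has helicity $-h$. Up to a phase, the amplitude is $M_{\lambda h}(1+\lambda h\cos\theta)$, where θ is the angle between the $e^-$ and the $\tau^-$.

For Z exchange, $|M_{\lambda h}|^2\propto(1+\lambda\mathcal P_e)(1+h\mathcal P_\tau)$. Summing over λ,

$$
\frac{d\sigma_h}{d\cos\theta}\propto(1+h\mathcal P_\tau)\,(1+\cos^2\theta+2h\mathcal P_e\cos\theta). \tag{2}
$$

Write $\cos\theta=qu$, with $u=|\cos\theta|$ and $q=\pm1$. At fixed $u$, the two helicities are produced in the ratio $(1+\mathcal P_\tau):(1-\mathcal P_\tau)$. Each has a charge asymmetry, defined as its mean value of $q$, given by

$$
\mathcal A_h=h\mathcal A,\qquad \mathcal A=\kappa\,\mathcal P_e,\qquad \kappa=\frac{2u}{1+u^2}. \tag{3}
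$$

Including photon exchange, or any other helicity-conserving $s$-channel amplitude,

$$
\mathcal A_h=h\kappa\,\frac{|M_{+h}|^2-|M_{-h}|^2}{|M_{+h}|^2+|M_{-h}|^2}. \tag{4}
$$

The interference between $h=+$ and $h=-$, which is the transverse spin correlation, is proportional to $1-u^2$ and is even in $q$.

### 2.2. Detection

Divide each event into a forward and a backward hemisphere. Let $x$ and $y$ be finite classifications of what is seen in them, ignoring the sign of the charge. For instance, $x$ may be a reconstructed decay mode together with an energy bin. We call $x$ and $y$ the records, and make three assumptions.

1. For a given spin state of the pair, the two τ's decay and are recorded independently. Selection cuts act on one hemisphere at a time.
2. The probability of a record is unchanged when the $\tau^-$ in that hemisphere is replaced by its CP mirror image, a $\tau^+$ of opposite helicity.
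3. The variables $q$ and $u$ are measured correctly. We work in a bin of $u$ narrow enough that κ and the response are constant.

The expected numbers of selected events are then

$$
N_q(x,y)=\sum_{h=\pm}n_h\,\frac{1+q\mathcal A_h}{2}\,f_h(x)\,g_h(y)+B_q(x,y). \tag{5}
$$

The yields $n_h>0$ and the normalized distributions $f_h$, $g_h$ are treated as completely unknown. They absorb the decay amplitudes, standard or not, the radiation in the decay, the efficiencies, the resolutions and all migrations between channels. Assumption 2 makes them independent of $q$.

The term $B_q$ contains the non-τ backgrounds. It also contains the transverse spin correlation, which vanishes if either record is blind to the azimuth around the τ direction. Otherwise that correlation adds two product terms with zero asymmetry.

One hemisphere cannot determine $\mathcal P_e$. With $B_q=0$, summing Eq. (5) over $y$ gives $\frac12[s(x)+q\mathcal A\,d(x)]$, where $s=n_+f_++n_-f_-$ and $d=n_+f_+-n_-f_-$. Any $\mathcal A'$ with $|\mathcal A|\le|\mathcal A'|\le1$ gives the same counts, with $d'=d\,\mathcal A/\mathcal A'$ and non-negative distributions $(s\pm d')/2$. This is why a single-τ analysis needs a model.

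## 3. SELF-CALIBRATION

### 3.1. The Electron Coupling

Take $B_q=0$ first. Let $X(x)$ and $Y(y)$ be any two functions of the records, and let $\langle\cdots\rangle$ be the average over the selected events. Define

$$
S=\begin{pmatrix}1&\langle Y\rangle\\ \langle X\rangle&\langle XY\rangle\end{pmatrix},\qquad
D=\begin{pmatrix}\langle q\rangle&\langle qY\rangle\\ \langle qX\rangle&\langle qXY\rangle\end{pmatrix}. \tag{6}
$$

Let $\pi_h=n_h/(n_++n_-)$, and let $X_h$, $Y_h$ be the unknown means at fixed helicity. Eq. (5) gives

$$
S=F\,\mathrm{diag}(\pi_h)\,G^T,\qquad D=F\,\mathrm{diag}(\pi_h\mathcal A_h)\,G^T, \tag{7}
$$

where

$$
F=\begin{pmatrix}1&1\\X_+&X_-\end{pmatrix},\qquad G=\begin{pmatrix}1&1\\Y_+&Y_-\end{pmatrix}.
$$

We only need $\det S=\pi_+\pi_-(X_+-X_-)(Y_+-Y_-)$ to be non-zero. This is the covariance of $X$ and $Y$, so the condition can be checked in the data. Then

$$
DS^{-1}=F\,\mathrm{diag}(\mathcal A_+,\mathcal A_-)\,F^{-1}. \tag{8}
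$$

The two helicity asymmetries are therefore the eigenvalues of a measured matrix. This remains true for the general amplitudes of Eq. (4). For Z exchange, the determinant of Eq. (8) gives

$$
\boxed{\;\kappa^2\,\mathcal P_e^2=\frac{\langle qX\rangle\langle qY\rangle-\langle q\rangle\langle qXY\rangle}{\langle XY\rangle-\langle X\rangle\langle Y\rangle}\;} \tag{9}
$$

No property of the τ decay or of the detector appears. The choice of $X$ and $Y$ affects only the statistical error. The sign of $\mathcal P_e$ needs one qualitative input, such as the fact that pions are harder for $h=+$.

### 3.2. Backgrounds

Now regard $N_\pm$ as matrices in $x$ and $y$, and set $\mathbf S=N_++N_-$ and $\mathbf D=N_+-N_-$. Define $B_S$ and $B_D$ in the same way. Let $\mathcal C$ be the space spanned by the columns of $B_+$ and $B_-$, and $\mathcal R$ the space spanned by their rows.

Suppose that $f_+,f_-$ are linearly independent modulo $\mathcal C$, and that $g_+,g_-$ are linearly independent modulo $\mathcal R$. Then, for every number $z$,

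$$
\mathrm{rank}(\mathbf D-z\mathbf S)=\mathrm{rank}(B_D-zB_S)+\#\{h:\mathcal A_h\neq z\}. \tag{10}
$$

To prove this, choose a basis of the column space that begins with $f_+,f_-$ and continues with a basis of $\mathcal C$. Do the same with $g_+,g_-$ and $\mathcal R$. In these bases $\mathbf D-z\mathbf S$ is block diagonal. The first block is $\mathrm{diag}[n_h(\mathcal A_h-z)]$, the second represents $B_D-zB_S$, and the rest is zero. The ranks of the blocks add, which gives Eq. (10).

The rank therefore drops at $z=\mathcal A_\pm$, whatever the size, shape and charge asymmetry of the background. The data yield a finite list of such points, and the others belong to the background. Picking out the signal pair takes only a rough knowledge of $\mathcal P_e$.

The typical case is a sum of product terms,

$$
N_q(x,y)=\sum_k n_k\,\frac{1+q\mathcal A_k}{2}\,f_k(x)\,g_k(y), \tag{11}
$$

with linearly independent $f_k$ and linearly independent $g_k$. The index $k$ runs over the two helicities and the background classes. Bhabha and muon pairs, misidentified with unknown probabilities in each hemisphere, are of this form. The rank then drops precisely at the values $\mathcal A_k$.

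Let $\phi_h(x)$ and $\chi_h(y)$ be weights with mean one in class $h$ and mean zero in every other class. They are left and right null vectors of $\mathbf D-\mathcal A_h\mathbf S$. If no other class has the same asymmetry, every null vector is a multiple of these, plus a vector that annihilates $\mathbf S$. The whole class is then recovered from the data:

$$
n_h\,f_h\,g_h^T=\frac{(\mathbf S\chi_h)(\phi_h^T\mathbf S)}{\phi_h^T\mathbf S\chi_h}. \tag{12}
$$

The helicity templates thus become an output of the measurement.

### 3.3. The Tau Coupling

Let $\bar{\mathcal P}=\pi_+-\pi_-$ be the polarization of the selected sample. Without background, $\langle q\rangle=\kappa\mathcal P_e\bar{\mathcal P}$. If the selection does not depend on helicity, $\bar{\mathcal P}=\mathcal P_\tau$, and Eq. (9) gives the universality ratio, including its sign:

$$
\frac{\mathcal P_\tau}{\mathcal P_e}=\kappa\,\frac{\langle q\rangle\,\big(\langle XY\rangle-\langle X\rangle\langle Y\rangle\big)}{\langle qX\rangle\langle qY\rangle-\langle q\rangle\langle qXY\rangle}. \tag{13}
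$$

A helicity-dependent efficiency changes $n_+/n_-$ in the same way as $\mathcal P_\tau$ does. No analysis of doubly selected events alone can separate the two.

The degeneracy is lifted by keeping events in which only one hemisphere passes the selection, provided $u$ can be assigned from that hemisphere. Let $r_h$ and $r_h'$ be the ratios of failing to passing probabilities in the forward and backward hemispheres. The two single-tag distributions, summed over $q$, are

$$
\sum_h n_h\,r_h\,g_h(y),\qquad \sum_h n_h\,r'_h\,f_h(x). \tag{14}
$$

Eq. (12) has already fixed $n_h$, $f_h$ and $g_h$, so linear independence determines $r_h$ and $r_h'$. Background classes of the form (11) are included in the same way. The produced yields are $\tilde n_h=n_h(1+r_h)(1+r_h')$, and

$$
\mathcal P_\tau=\frac{\tilde n_+-\tilde n_-}{\tilde n_++\tilde n_-}. \tag{15}
$$

Both couplings are then determined without a decay model or an efficiency simulation. This step requires $\mathcal P_e\neq0$, since otherwise the two eigenvalues coincide.

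## 4. UNCERTAINTIES

### 4.1. Product Weights

In practice one may avoid the diagonalization. Take approximate weights $\phi$, $\chi$ for helicity $h$ from a simulation, and form

$$
\hat{\mathcal A}_h=\frac{\sum_{\rm events}q\,\phi(x)\,\chi(y)}{\sum_{\rm events}\phi(x)\,\chi(y)}. \tag{16}
$$

Define the true leakages of class $k$ as $\ell_k=(\phi\cdot f_k)/(\phi\cdot f_h)$ and $\ell'_k=(\chi\cdot g_k)/(\chi\cdot g_h)$. Inserting Eq. (11), the large-sample bias is exactly

$$
\hat{\mathcal A}_h-\mathcal A_h=\frac{\sum_{k\ne h}n_k\,(\mathcal A_k-\mathcal A_h)\,\ell_k\ell'_k}{n_h+\sum_{k\ne h}n_k\,\ell_k\ell'_k}. \tag{17}
$$

Every modelling error enters as a product of two leakages. A class drops out if it is rejected correctly in either hemisphere.

Suppose that the true analysing power is $1-\eta$ times the simulated one, and that $n_+=n_-$. The usual estimator has a relative bias $-\eta$. In Eq. (17) the wrong helicity has $\ell=\ell'=\eta/(2-\eta)$, so the relative bias is

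$$
-\frac{2\ell^2}{1+\ell^2}\simeq-\frac{\eta^2}{2}. \tag{18}
$$

A relative accuracy of $5\times10^{-5}$ on $\mathcal P_e$ then requires $|\eta|<10^{-2}$ instead of $|\eta|<5\times10^{-5}$. This requirement is 200 times weaker.

### 4.2. Statistical Precision

Consider any small change $\delta N_q$ of the counts. Expanding Eq. (16) around the exact weights, or perturbing the simple eigenvalue $\mathcal A_h$, gives the same first-order shift:

$$
\delta\mathcal A_h=\frac1{n_h}\sum_{q,x,y}(q-\mathcal A_h)\,\phi_h(x)\,\chi_h(y)\,\delta N_q(x,y). \tag{19}
$$

Errors in the weights do not appear at this order, so extracting them from the data costs nothing further.

We neglect backgrounds and take equal responses in the two hemispheres. For $X$ and $Y$ we use the optimal variable $\omega=(f_+-f_-)/(f_++f_-)$ [6]. Its squared sensitivity is $I=\frac12\sum_x(f_++f_-)\,\omega^2$. Then $X_h=hI$, $\phi_h=\frac12(1+hX/I)$ and $\chi_h=\frac12(1+hY/I)$.

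By Eq. (19), the fluctuation of $(\hat{\mathcal A}_+-\hat{\mathcal A}_-)/2$, and hence of the $\mathcal A$ obtained from Eq. (9), is the event average of

$$
\psi=\frac{q\,(V-\bar{\mathcal P}U)-\mathcal A\,(U-\bar{\mathcal P}V)}{2(1-\bar{\mathcal P}^2)},\qquad
U=1+\frac{XY}{I^2},\quad V=\frac{X+Y}{I}. \tag{20}
$$

For $n$ events the variance is $\langle\psi^2\rangle/n$. At leading order in $\mathcal A$ and $\bar{\mathcal P}$, $\psi=q(X+Y)/2I$. This is the usual moment estimator with a perfectly known response, and it gives $\langle\psi^2\rangle=(1+I)/2I$. Combining the bins up to $u_0$, for $N$ produced pairs and full efficiency,

$$
\delta\mathcal P_e=\sqrt{\frac{1+I}{2\,I\,K\,N}},\qquad
K=\frac34\int_0^{u_0}du\,(1+u^2)\,\kappa^2=3\,(u_0-\arctan u_0). \tag{21}
$$

The price of self-calibration lies in the remaining terms of Eq. (20). If the unpolarized ω distribution is symmetric about zero, the moments at fixed helicity are

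$$
\langle V^2\rangle_h=2+\frac2I,\qquad \langle UV\rangle_h=h\Big(2+\frac2I\Big),\qquad \langle U^2\rangle_h=3+\frac1{I^2}. \tag{22}
$$

The ideal sensitivities without the τ direction are 0.58, 0.49, 0.45 and 0.22 for the π, ρ, $a_1$ and leptonic modes [5]. Weighting their squares with the branching fractions gives $I\simeq0.15$. With $|\bar{\mathcal P}|=0.15$ and $|\mathcal A|\le0.15$, Eqs. (20) and (22) raise $\langle\psi^2\rangle$ from 3.83 to at most 4.22. The error grows by 5%.

For Eq. (13) one also needs $\langle q\rangle$, whose fluctuation is uncorrelated with ψ at leading order. It contributes $1/(|\mathcal P_e|\sqrt{KN})$ to the error of $\mathcal P_\tau$. The resulting errors are given in Table 1. The one on $\mathcal P_e$ equals the statistical projection of Ref. [8], and corresponds to $0.9\times10^{-6}$ on $\sin^2\theta^{\rm lept}_{\rm eff}$.

**Table 1.** Statistical errors of the self-calibrated method for $I=0.15$, $u_0=0.9$, $|\mathcal P_l|=0.15$, full efficiency and no background.

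| Quantity | Error $\times\sqrt N$ | Error for $N=1.7\times10^{11}$ |
|---|---|---|
| $\mathcal P_e$ | 2.9 | $0.7\times10^{-5}$ |
| $\mathcal P_\tau$ | 9.9 | $2.4\times10^{-5}$ |
| $\mathcal P_\tau/\mathcal P_e$ | 74 | $1.8\times10^{-4}$ |

### 4.3. Residual Effects

Eq. (19) also gives the response to small violations of our assumptions.

**Helicity flips.** Mass terms and dipole couplings produce pairs distributed as $f_+g_-$ or $f_-g_+$. One of the two weights in Eq. (19) annihilates each such term, so these pairs cause no first-order shift. Collinear radiation, with or without a flip, acts within one hemisphere and is already contained in $f_h$ and $g_h$.

**Charge asymmetries.** Let $f_k\to f_k+q\,\delta f_k$ and $g_k\to g_k-q\,\delta g_k$, where the changes may include efficiencies. Only the class $k=h$ survives in Eq. (19), and

$$
\delta\mathcal A_h=(1-\mathcal A_h^2)\,(\phi_h\cdot\delta f_h-\chi_h\cdot\delta g_h). \tag{23}
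$$

An asymmetry common to both halves of the detector cancels at first order. This includes CP violation in the decay. A difference between the two halves does not cancel, here or in the usual method.

**Hemisphere correlations.** Let $c_h$ be the covariance of $X$ and $Y$ at fixed helicity. In Eq. (19) only the opposite helicity contributes to $\delta\mathcal A_h$. For $n_+=n_-$,

$$
\frac{\delta\mathcal P_e}{\mathcal P_e}=-\frac{c_++c_-}{4I^2}. \tag{24}
$$

This term is the new systematic effect introduced by the method. Photon emission generates it by correlating the τ energies.

To estimate its size, consider $\tau\to\pi\nu$ on both sides. Here $I=1/3$ and $X=2t_1\zeta-1$, where $t_1=E_\tau/E_{\rm beam}$ and ζ is the pion energy fraction, with mean $\frac12+\frac h6$. Then $c_++c_-=\frac{20}{9}\,\mathrm{Cov}(t_1,t_2)$, and

$$
\frac{\delta\mathcal P_e}{\mathcal P_e}=-5\,\mathrm{Cov}(t_1,t_2). \tag{25}
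$$

Final-state radiation has the distribution $\frac{\alpha}{2\pi}\,(t_1^2+t_2^2)/[(1-t_1)(1-t_2)]$. At order α the covariance is the average of $(1-t_1)(1-t_2)$, so the soft and collinear singularities cancel:

$$
\mathrm{Cov}(t_1,t_2)=\frac{\alpha}{2\pi}\int_{t_1+t_2>1}dt_1\,dt_2\,(t_1^2+t_2^2)=\frac{\alpha}{4\pi}. \tag{26}
$$

The shift is $-0.29\%$. It can be reduced by vetoing photons with energy above $\delta\,E_{\rm beam}$ outside a cone of half-angle $\theta_c$ around the τ, which is a single-hemisphere cut. The remaining region is $(1-t_1)+(1-t_2)<\delta$, together with $1-t_2<t_1(1-t_1)\theta_c^2/4$ and its mirror image. It gives a fraction $2\delta^2+13\theta_c^2/60$ of Eq. (26), for small δ and $\theta_c$. For $\delta=0.02$ and $\theta_c=0.3$ the relative shift falls to $6\times10^{-5}$.

An initial-state photon carrying a fraction ε of the beam energy gives $t_{1,2}\simeq1-\frac\varepsilon2(1\pm u)$, and therefore $\mathrm{Cov}(t_1,t_2)\simeq\frac14(1-u^2)\langle\varepsilon^2\rangle$. On the peak, ε is distributed as $\beta\,(d\varepsilon/\varepsilon)\,\gamma^2/(\varepsilon^2+\gamma^2)$, with $\gamma=\Gamma_Z/M_Z$ and $\beta\simeq0.11$. Thus $\langle\varepsilon^2\rangle\simeq\beta\gamma^2\ln(1/\gamma)\simeq3\times10^{-4}$, and the relative shift is below about $4\times10^{-4}$.

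These shifts come from QED alone. With the veto, knowing them to about 10% would keep their uncertainty at the level of the statistical error. Records whose distribution does not depend on the τ energy give $c_h=0$ for this mechanism, and provide a cross-check. The $\pi^-$–$\pi^0$ energy asymmetry in ρ decays is approximately such a record.

These estimates are not a complete error budget. They omit the change of the charge asymmetry in radiative events, the resolution in $u$, and correlations produced by the trigger or the detector. Those effects need a full simulation, which we have not performed. The usual radiative corrections relating $\mathcal A_h$ to the effective couplings also apply.

## 5. SUMMARY

The spin correlation of the τ pair and the forward–backward asymmetry of each helicity are together sufficient to calibrate the τ as a polarimeter. Under the assumptions of section 2, Eq. (9) gives $\mathcal P_e^2$ exactly, for any decay dynamics and any single-hemisphere response. Eq. (10) extends the result to backgrounds that are linearly independent of the signal, and Eq. (15) determines $\mathcal P_\tau$.

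Earlier correlation analyses freed a few decay parameters. Here the entire decay and detector response is left free, at a statistical cost of about 5% on $\mathcal P_e$. This removes the two systematic sources named in the FCC-ee projections for that quantity.

In their place one must control the correlation between the hemispheres. Its QED part is small and calculable. Whether the total error can reach the statistical limit of $0.7\times10^{-5}$ depends on the instrumental part, and remains to be established for a real detector.
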